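\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\satr}{\operatorname{sat}_{\rho}}
\title{The saturated spectral radius for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\satr(n,F)$ be the least spectral radius of an $F$-saturated graph on $n$ vertices. Chen and Zhang recently determined this number when $F$ is complete. We determine it up to an additive constant for almost every graph $F$:
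\[
\satr(n,F)=\sqrt{t(F)\,n}+O(1),
\]
where $t(F)$ is the least number of triangles containing an edge of $F$. The same formula holds for every chromatically critical graph with $t(F)\ge1$. For every critical graph of chromatic number at least three we prove that $\satr(n,F)=\Theta(n^{1/\ell})$, where $\ell$ is the least integer such that every edge lies in a cycle of length at most $\ell+1$. We also obtain an asymptotic formula for all complete multipartite graphs with at least three parts, the sharp bound $O(n^{1/3})$ for all connected bipartite graphs, and $\satr(n,C_k)=\Theta(n^{1/(k-1)})$ for every cycle.
\end{abstract}

\section{Introduction}

Let $F$ be a graph with at least one edge. A graph is \emph{$F$-saturated} when it contains no copy of $F$ and is edge-maximal with this property. The classical saturation problem asks how few edges such a graph can have. Its spectral form asks for
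\[
\satr(n,F)=\min\{\rho(G): G\text{ is $F$-saturated and has $n$ vertices}\},
\]
where $\rho(G)$ is the largest adjacency eigenvalue of $G$. In all asymptotic statements about $\satr(n,F)$, the graph $F$ is fixed, $n$ tends to infinity, and implied constants depend on $F$.

Erd\H{o}s, Hajnal, and Moon~\cite{EHM} showed that $K_{r-1}\vee(n-r+1)K_1$ has the fewest edges among $K_{r+1}$-saturated graphs of order $n$. Kim, Kim, Kostochka, and O~\cite{KKKO} conjectured that it also has the least spectral radius, and they proved this asymptotically, and exactly for $r=2$. The cases $r\le5$ were settled in~\cite{KKOSW,WH,ALOZ}. Chen and Zhang~\cite{CZ} then proved the conjecture in full:
\[
\satr(n,K_{r+1})=\frac{r-2+\sqrt{(r-2)^2+4(r-1)(n-r+1)}}{2}=\sqrt{(r-1)n}+O(1).
\]
Beyond complete graphs, the results we know of concern disjoint unions of copies of $P_3$~\cite{ALOZ} or of $P_4$~\cite{ZZ}. This paper is about general $F$.

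For an edge $e=xy$ of $F$, let $t(e)$ be the number of common neighbors of $x$ and $y$, and let $\ell(e)$ be their distance in $F-e$. Put
\[
t(F)=\min_{e\in E(F)}t(e),\qquad \ell(F)=\max_{e\in E(F)}\ell(e).
\]
Thus $\ell(F)$ is finite exactly when $F$ has no bridge, and $\ell(F)=2$ exactly when $t(F)\ge1$. Counting walks, as in~\cite{KKKO} and~\cite[Proposition~1.3]{GPTV}, gives
\begin{equation}\label{eq:lower}
\satr(n,F)\ge\sqrt{t(F)\,n}-O(1),\qquad \satr(n,F)\ge n^{1/\ell(F)}-1;
\end{equation}
see Lemma~\ref{lem:lower}. In the other direction, K\'aszonyi and Tuza~\cite{KT} constructed $F$-saturated graphs $K_u\vee G'$ in which $G'$ has bounded degree and $u=|V(F)|-\alpha(F)-1$. Their construction gives
\[
\satr(n,F)\le\sqrt{un}+O(1).
\]
The upper and lower bounds agree for complete graphs, but usually they do not. For a typical graph on $m$ vertices, $t(F)$ is about $m/4$ and $u$ is about $m$. If $u\ge1$ and some edge lies in no triangle, the bounds do not even have the same order.

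\begin{problem}\label{prob}
For which graphs $F$ is the first bound in \eqref{eq:lower} asymptotically sharp, or the second of the correct order?
\end{problem}

We answer this for almost all graphs and for several classical families. In all these cases the walk count gives the truth.

\begin{theorem}\label{thm:random}
As $m\to\infty$, a proportion $1-o(1)$ of the graphs $F$ on $m$ labeled vertices satisfy
\[
\satr(n,F)=\sqrt{t(F)\,n}+O(1).
\]
\end{theorem}

This follows from a deterministic theorem. A graph is \emph{critical} if each of its proper subgraphs has smaller chromatic number. We call $F$ \emph{robust} if
\begin{itemize}
\item[(R1)] $F-S$ is connected whenever $S\subsetneq V(F)$ induces a bipartite graph, and
\item[(R2)] for no edge $f$ is there a homomorphism from $F$ to the contraction $F/f$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $F$ be a critical or robust graph with at least three vertices.
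\begin{itemize}
\item[\textup{(i)}] If every edge of $F$ lies in a triangle, then
$\satr(n,F)=\sqrt{t(F)\,n}+O(1)$.
\item[\textup{(ii)}] In every case, $\satr(n,F)=\Theta(n^{1/\ell(F)})$. Moreover, there are $F$-saturated graphs on $n$ vertices with maximum degree $O(n^{1/\ell(F)})$.
\end{itemize}
\end{theorem}

For complete graphs, part (i) is weaker than the exact result of~\cite{CZ}, and part (ii) recovers the $O(\sqrt n)$ degree bound of Alon, Erd\H{o}s, Holzman, and Krivelevich~\cite{AEHK}; see also F\"uredi and Seress~\cite{FS} for triangles.

Bipartite graphs, and complete multipartite graphs other than cliques, are not covered by Theorem~\ref{thm:main}. For them we use a local version of the K\'aszonyi--Tuza construction.

\begin{theorem}\label{thm:bip}
Let $b\ge0$, and let $F$ be a $(b+1)$-connected graph that can be made bipartite by deleting $b$ vertices. Then
\[
\satr(n,F)\le\sqrt{bn}+O(n^{1/3}).
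\]
In particular, $\satr(n,F)=O(n^{1/3})$ for every connected bipartite graph $F$.
\end{theorem}

\begin{corollary}\label{cor:multi}
If $r\ge3$ and $1\le s_1\le\dots\le s_r$, then
\[
\satr(n,K_{s_1,\dots,s_r})=\sqrt{(s_1+\dots+s_{r-2})\,n}+O(n^{1/3}).
\]
If $F$ is a connected bipartite graph in which every edge lies in a $4$-cycle, then $\satr(n,F)=\Theta(n^{1/3})$. This includes $K_{s,s'}$ for $s,s'\ge2$ and all hypercubes of dimension at least two.
\end{corollary}

\begin{theorem}\label{thm:cycles}
For every $k\ge3$, we have $\satr(n,C_k)=\Theta(n^{1/(k-1)})$.
\end{theorem}

The main ingredient is Proposition~\ref{prop:scaffold}. To prevent a pair of vertices from becoming an edge, one can attach a copy of $F-e$ to it. The new vertices cannot be left alone, since a single one that later acquires linear degree may change the leading constant of the spectral radius. They need attachments of their own, and so on without end. We close this process into a finite graph by giving each vertex a label that records a bounded part of its history. The labels are chosen so that any $|V(F)|$ vertices appear to have been created in a finite sequence of steps, although the whole graph admits no such order. This reduces $F$-freeness to a coloring or cutset argument.

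The labels form a digraph with no short directed cycle in which any two vertices have a common out-neighbor. Digraphs of this kind were obtained from a theorem in additive number theory by Anbalagan et al.~\cite{AHLNVW}. We need additional structure and construct ours directly. The proof of Theorem~\ref{thm:main}(ii) combines the labels with the coordinate-by-coordinate routing of the butterfly network.

\section{Preliminaries}

Graphs are finite and simple. We write $e(G)$ for the number of edges, $d_G(v)$ for the degree of $v$, and $G_1\vee G_2$ for the join. A \emph{homomorphism} from $F$ to $H$ is a map $V(F)\to V(H)$ that sends edges to edges. The preimage of a vertex under a homomorphism is an independent set.

We use the following standard facts. The spectral radius is monotone under taking subgraphs and is at most the maximum degree. For a disjoint union it is the maximum over the components, and $\rho(K_{a,b})=\sqrt{ab}$. If $E(G)$ is the union of the edge sets of $G_1$ and $G_2$, then $\rho(G)\le\rho(G_1)+\rho(G_2)$.

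Let $G_0$ be $F$-free. A nonadjacent pair is \emph{blocked} if adding it to $G_0$ creates a copy of $F$. A \emph{completion} of $G_0$ is a maximal $F$-free supergraph on the same vertex set. Every completion is $F$-saturated, and no blocked pair is an edge of it.

\begin{lemma}\label{lem:lower}
Let $G$ be an $F$-saturated graph on $n$ vertices, and write $t=t(F)$ and $\ell=\ell(F)$. Then $\rho(G)\ge\sqrt{t(n-1)}-t/2$. If $\ell$ is finite, then also $\rho(G)\ge n^{1/\ell}-1$.
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix and $\rho=\rho(G)$. The number of walks of length $j$ is $\one^{\mathsf T}A^j\one\le n\rho^j$. Any two nonadjacent vertices have at least $t$ common neighbors and are at distance at most $\ell$. Counting ordered pairs of distinct vertices gives
\[
t(n-1)\le\rho^2+t\rho\le(\rho+t/2)^2,\qquad
n-1\le\rho+\dots+\rho^\ell\le(1+\rho)^\ell-1.\qedhere
\]
\end{proof}

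\begin{lemma}\label{lem:join}
Let $t\ge1$, and let $G'$ be a graph on at most $n$ vertices with $\rho(G')\le\sqrt n/2$. Then
\[
\rho(K_t\vee G')\le\sqrt{tn}+t+\frac{2t\,e(G')}{n}+\frac{2t}{n^{3/2}}\sum_{v}d_{G'}(v)^2 .
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(K_t\vee G')$, and let $A$ be the adjacency matrix of $G'$. We may assume that $\rho\ge\sqrt{tn}$, so every eigenvalue $\theta$ of $A$ satisfies $|\theta|\le\rho/2$. Scale the Perron vector to equal $1$ on $K_t$, and let $z$ be its restriction to $G'$. Then $\rho z=t\one+Az$ and $\rho=t-1+\one^{\mathsf T}z$. Hence
\[
\rho=t-1+t\,\one^{\mathsf T}(\rho I-A)^{-1}\one .
\]
For $|\theta|\le\rho/2$ we have
\[
\frac1{\rho-\theta}=\frac1\rho+\frac{\theta}{\rho^2}+\frac{\theta^2}{\rho^2(\rho-\theta)}
\le\frac1\rho+\frac{\theta}{\rho^2}+\frac{2\theta^2}{\rho^3}.
\]
By the spectral theorem,
\[
\rho\le t+\frac{tn}{\rho}+\frac{2t\,e(G')}{\rho^2}+\frac{2t}{\rho^3}\sum_v d_{G'}(v)^2 .
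\]
The result follows from $\rho\ge\sqrt{tn}\ge\sqrt n$.
\end{proof}

We next isolate the property of $F$ that the constructions use. For an edge $e=xy$ that is not a bridge, put
\begin{equation}\label{eq:QXY}
Q=F-x-y,\qquad X=N_F(x)\setminus\{y\},\qquad Y=N_F(y)\setminus\{x\}.
\end{equation}
Let $H$ be a graph, let $u,v\in V(H)$ be possibly equal, and let $W\subseteq V(Q)$. To \emph{attach $W$ at $(u,v)$} is to add a disjoint copy of $Q[W]$ to $H$, and to join $u$ to $W\cap X$ and $v$ to $W\cap Y$. The attachment is \emph{proper} if $W\ne V(Q)$ or $u=v$.

Let $\mathcal H(F,e)$ be the class of graphs obtained from a single vertex by finitely many proper attachments. We call $e$ \emph{admissible} if it is not a bridge and $F$ has no homomorphism to a member of $\mathcal H(F,e)$.

\begin{lemma}\label{lem:admissible}
If $F$ is critical or robust and has at least three vertices, then every edge of $F$ is admissible.
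\end{lemma}

\begin{proof}
Let $e=xy$ be an edge.

Suppose first that $F$ is critical, with chromatic number $r+1$. Then $r\ge2$. The graph $F-e$ is $r$-colorable, and each of its $r$-colorings gives $x$ and $y$ the same color. In particular, $e$ is not a bridge.

It suffices to show that an $r$-coloring of a graph $H$ extends across any proper attachment of $W$ at $(u,v)$, since then all members of $\mathcal H(F,e)$ are $r$-colorable. If $u$ and $v$ have the same color, use an $r$-coloring of $F-e$, with its colors suitably permuted. If their colors differ, then $u\ne v$, so $W$ omits some $w\in V(Q)$. An $r$-coloring of $F-w$ gives $x$ and $y$ different colors, and a permutation of it provides the extension.

Now suppose that $F$ is robust. By (R1), $F$ is connected and has no cut vertex, so it has no bridge. Assume that there is a homomorphism $\varphi\colon F\to H$ with $H\in\mathcal H(F,e)$, and choose $H$ to be built with as few attachments as possible. There is at least one attachment, because $F$ has an edge. Let the last one attach $W$ at $(u,v)$. By minimality, $\varphi^{-1}(W)$ is nonempty.

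The set $S=\varphi^{-1}(\{u,v\})$ induces a bipartite graph, so $F-S$ is connected. Therefore $\varphi$ maps all of $F$ into $H[W\cup\{u,v\}]$. If $u=v$, this graph is isomorphic to a subgraph of $F/e$. Otherwise it is isomorphic to a subgraph of $F-w$ for some $w\in V(Q)\setminus W$, and hence to a subgraph of $F/f$ for any edge $f$ at $w$. Both cases contradict (R2).
\end{proof}

Koubek and R\"odl~\cite{KR} showed that almost every graph has no homomorphism to itself other than the identity. We need a slightly stronger fact.

\begin{lemma}\label{lem:random}
With probability $1-o(1)$ as $m\to\infty$, the random graph $F=G(m,1/2)$ is robust and satisfies $t(F)=(1/4+o(1))m$.
\end{lemma}

\begin{proof}
Let $V=V(F)$ and $L=\lceil2\log_2m\rceil$. By the first moment method and Chernoff's bound, with high probability $\alpha(F)\le L$ and every two vertices have $(1/4+o(1))m$ common neighbors. This gives the estimate for $t(F)$. It also gives (R1), since a set inducing a bipartite graph has at most $2L$ vertices.

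Fix $I\subseteq V$ with $|I|\le L$, and fix a map $\varphi\colon V\setminus I\to V$ whose fibers have size at most $L$ and which moves exactly $s\ge1$ vertices. Call a pair $P\subseteq V\setminus I$ \emph{useful} if $\varphi(P)$ is a two-element set different from $P$. If $u$ is moved, $v\ne\varphi(u)$, and $\varphi(v)\ne\varphi(u)$, then $\{u,v\}$ is useful. So for large $m$ there are at least $s(m-2L-1)/2\ge sm/3$ useful pairs.

Each two-element set occurs in at most $L^2+1$ of the couples $(P,\varphi(P))$ with $P$ useful. We can therefore choose at least $sm/(6L^2+6)$ couples, no two of which share a two-element set. For each chosen couple, independently and with probability $1/4$, the pair $P$ is an edge and $\varphi(P)$ is not. Hence the probability that some such $\varphi$ is a homomorphism from $F-I$ to $F$ is at most
\[
(m+1)^L\sum_{s\ge1}m^{2s}\,(3/4)^{sm/(6L^2+6)}=o(1).
\]
Since $\alpha(F)\le L$, it follows that with high probability, for every independent set $I$, the only homomorphism from $F-I$ to $F$ is the inclusion.

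Suppose now that $\psi\colon F\to F/f$ is a homomorphism, where $f=xy$. Let $I$ be the preimage of the contracted vertex. Then $I$ is independent and $\psi$ maps $F-I$ into $F-x-y$. This map is the inclusion, so both $x$ and $y$ lie in $I$. As they are adjacent, this is impossible, and (R2) holds.
\end{proof}

\section{Proofs of the main results}

Fix a graph $F$ on $m$ vertices and an admissible edge $e=xy$. We use the notation \eqref{eq:QXY}, write $\ell=\ell(e)$, and fix a shortest path $x,w_1,\dots,w_{\ell-1},y$ in $F-e$.

A \emph{label} is a rooted binary tree with at most $m+1$ levels, in which left and right children are distinguished. Each node carries a \emph{position} in $V(Q)$ and a \emph{tag} in $\{1,\dots,2^{m+1}\}$, and the tags along every downward path are distinct. The empty tree $\varnothing$ is a label. The set $\Lambda$ of labels is finite and depends only on $F$ and $e$. We write $\langle c,w,\alpha,\beta\rangle$ for the tree whose root has tag $c$, position $w$, left subtree $\alpha$, and right subtree $\beta$.

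For $\alpha\in\Lambda$, let $\alpha^-$ consist of the first $m$ levels of $\alpha$. Given $\alpha,\beta\in\Lambda$, the trees $\alpha^-$ and $\beta^-$ together have fewer than $2^{m+1}$ nodes. So we may fix a tag $c(\alpha,\beta)$ that occurs in neither, and define
\[
\mu(\alpha,\beta,w)=\langle c(\alpha,\beta),w,\alpha^-,\beta^-\rangle\in\Lambda\qquad(w\in V(Q)).
\]
This label is nonempty and its root tag differs from those of $\alpha$ and $\beta$. Consequently
\begin{equation}\label{eq:new}
\mu(\alpha,\beta,w)\notin\{\alpha,\beta\}.
\end{equation}

A \emph{scaffold} is a graph whose vertices have labels, together with a family of disjoint vertex sets called \emph{gadgets}, subject to the following rules. Each gadget $Z$ has a \emph{type} $(\alpha,\beta)\in\Lambda^2$. Each vertex of $Z$ has label $\mu(\alpha,\beta,w)$ for some $w$, which we call the position of that vertex. The vertices in no gadget are \emph{free} and have label $\varnothing$. Every edge is declared to be of at least one of the following kinds for some gadget $Z$, of type $(\alpha,\beta)$ say:
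\begin{itemize}
\item an \emph{inner edge} of $Z$ joins two vertices of $Z$ whose positions are adjacent in $Q$;
\item a \emph{left edge} of $Z$ joins a vertex of $Z$ with position in $X$ to a vertex with label $\alpha$;
\item a \emph{right edge} of $Z$ joins a vertex of $Z$ with position in $Y$ to a vertex with label $\beta$.
\end{itemize}
Not all pairs permitted by these rules need be edges.

A \emph{link} through $Z$ is a path $u,v_1,\dots,v_{\ell-1},u'$ in which $v_i\in Z$ has position $w_i$, the first edge is a left edge of $Z$, the last edge is a right edge of $Z$, and the other edges are inner edges of $Z$. The link is \emph{closed} if $u$ and $u'$ are adjacent.

\begin{proposition}\label{prop:scaffold}
A scaffold with no closed link is $F$-free.
\end{proposition}

\begin{proof}
Suppose that the scaffold contains a copy $F'$ of $F$. Let $C$ be the set of root tags of the nonempty labels of vertices of $F'$. Then $|C|\le m$. For $\alpha\in\Lambda$, obtain $\bar\alpha$ from $\alpha$ by deleting every node whose tag is not in $C$, together with all its descendants. The tags along a downward path are distinct, so $\bar\alpha$ has at most $m$ levels. Hence
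\begin{equation}\label{eq:prune}
\overline{\alpha^-}=\bar\alpha .
\end{equation}

For a vertex $v$ of $F'$ with label $\gamma$, put $\varphi(v)=\bar\gamma$. If $v$ is free, then $\varphi(v)=\varnothing$. If $v$ has position $w$ in a gadget of type $(\alpha,\beta)$, then \eqref{eq:prune} gives
\[
\varphi(v)=\langle c(\alpha,\beta),w,\bar\alpha,\bar\beta\rangle .
\]

Divide the nonempty values of $\varphi$ into \emph{pieces}, putting two trees in the same piece when they differ only in the position at the root. We identify a piece with the set $W\subseteq V(Q)$ of these root positions. Its trees have a common left subtree and a common right subtree, which we call its \emph{left and right terminals}. All trees in a piece have the same number of nodes, and each terminal has fewer.

Choose one declaration for each edge of $F'$. By the formula for $\varphi$, the edge is then associated with a piece $W$ in one of three ways. An inner edge is mapped to an edge of $Q[W]$. A left edge is mapped to a pair consisting of an element of $W\cap X$ and the left terminal. A right edge is mapped to a pair consisting of an element of $W\cap Y$ and the right terminal.

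Suppose first that some piece $W_0$ equals $V(Q)$, and that its terminals are distinct and are both values of $\varphi$. The piece and its terminals account for $m$ different values. So $\varphi$ is a bijection from $V(F')$ onto these values. Identify the left terminal with $x$ and the right terminal with $y$. An edge associated with $W_0$ is mapped to an edge of $F-e$. Any other piece consists of terminals of $W_0$. Both ends of an edge associated with such a piece are mapped to trees smaller than those in $W_0$, so that edge is mapped to $xy$.

Thus $\varphi$ maps $E(F')$ injectively into $E(F)$, and hence onto $E(F)$. Consider the preimage of the cycle $x,w_1,\dots,w_{\ell-1},y$. The edges $w_iw_{i+1}$ come from inner edges, so the preimages of $w_1,\dots,w_{\ell-1}$ lie in a single gadget. The edge $xw_1$ comes from a left edge of this gadget, and $w_{\ell-1}y$ comes from a right edge. This is a closed link, contrary to the hypothesis.

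Suppose now that there is no such piece. We build a graph $H$ by starting from the single vertex $\varnothing$ and attaching the pieces in nondecreasing order of the size of their trees. When a piece is reached, each of its terminals that is a value of $\varphi$ is already present.
\begin{itemize}
\item If both terminals are values, attach the piece at its left and right terminals. This attachment is proper by assumption.
\item If only one terminal $u$ is a value, attach the piece at $(u,u)$.
\item If neither terminal is a value, attach the piece at $(\varnothing,\varnothing)$.
\end{itemize}
Then $H\in\mathcal H(F,e)$. By the description of the edges above, $\varphi$ is a homomorphism from $F'$ to $H$. This contradicts the admissibility of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, choose $e$ with $t(e)=t(F)=t\ge1$. This edge is admissible by Lemma~\ref{lem:admissible}. Let $T=X\cap Y$, so that $|T|=t$, and put
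\[
K=m|\Lambda|,\qquad q=\left\lfloor\frac{\sqrt n}{4K}\right\rfloor .
\]
We construct a scaffold $G_0$ on $n$ vertices whose gadgets contain at most $Kq$ vertices in total. The remaining vertices are free. Split them as equally as possible into classes $I_1,\dots,I_q$.

The first gadget $Z_0$ has type $(\varnothing,\varnothing)$. It has one vertex for each position in $T$, and we denote the set of these vertices by $T$ as well. For each position $w\in V(Q)\setminus T$ it has $q$ vertices $(w,1),\dots,(w,q)$. Any two of its vertices whose positions are adjacent in $Q$ are joined by an inner edge. Join $T$ to all free vertices, and join $(w,p)$ to all of $I_p$ for each $w\in(X\cup Y)\setminus T$. These edges are left edges when the position is in $X$ and right edges when it is in $Y$.

For each nonempty $\beta\in\Lambda$ and each $p\in\{1,\dots,q\}$, add a gadget $Z_{\beta,p}$ of type $(\varnothing,\beta)$. It has one vertex for each position, and its inner edges form a copy of $Q$. Join its vertices with position in $X$ to all of $I_p$ by left edges.

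No further edge will meet a free vertex. Let $S_p$ be the common neighborhood of the vertices of $I_p$. The sets $S_p\setminus T$ are pairwise disjoint and have size at most $K$. Finally, for all $\beta$ and $p$, join the vertices of $Z_{\beta,p}$ with position in $Y$, by right edges, to every vertex that has label $\beta$ and does not lie in $S_p$.

The ends of a link through $Z_0$ are both free, so they are nonadjacent. A link through $Z_{\beta,p}$ begins in $I_p$ and ends outside $S_p$, so it is not closed either. By Proposition~\ref{prop:scaffold}, $G_0$ is $F$-free.

We claim that every nonadjacent pair $u,u'$ with $u\in I_p$ is blocked. Suppose that $u'\in I_{p'}$, where possibly $p'=p$. Take $T$, the vertices $(w,p)$ with $w\in X\setminus T$, and the vertices $(w,p')$ with $w\in V(Q)\setminus X$. With $u$ and $u'$ in the roles of $x$ and $y$, they form a copy of $F-e$. Suppose instead that $u'$ has a nonempty label $\beta$. Then $u'\notin S_p$, and $u'\notin Z_{\beta,p}$ by \eqref{eq:new}. So $u$, $u'$ and $Z_{\beta,p}$ form a copy of $F-e$ in the same way. This proves the claim.

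Let $G$ be a completion of $G_0$, and let $G'=G-T$. By the claim, all new edges of $G$ lie among the at most $Kq$ vertices that are not free. Every edge of $G'$ therefore lies among these vertices or in one of the disjoint complete bipartite graphs between $I_p$ and $S_p\setminus T$. For large $n$,
\[
\rho(G')\le Kq+\sqrt{K\lceil n/q\rceil}\le\frac{\sqrt n}{4}+O(n^{1/4})\le\frac{\sqrt n}{2}.
\]
In $G'$, a free vertex has degree at most $K$. The other $O(\sqrt n)$ vertices have degree at most $Kq+\lceil n/q\rceil=O(\sqrt n)$. Hence
\[
e(G')=O(n),\qquad \sum_v d_{G'}(v)^2=O(n^{3/2}).
\]
Since $G$ is a subgraph of $K_t\vee G'$, Lemma~\ref{lem:join} gives $\rho(G)\le\sqrt{tn}+O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Choose $e$ with $\ell(e)=\ell(F)=\ell$. By Lemma~\ref{lem:admissible}, $e$ is admissible and $\ell$ is finite. In view of Lemma~\ref{lem:lower}, it suffices to construct an $F$-saturated graph of maximum degree $O(n^{1/\ell})$.

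For $w\in V(Q)$, define its \emph{height} by
\[
h(w)=\min\{\operatorname{dist}_{F-e}(x,w),\ \ell-1\}\in\{1,\dots,\ell-1\}.
\]
Adjacent vertices of $Q$ have heights differing by at most one. The vertices of $X$ have height $1$, those of $Y$ have height $\ell-1$, and $h(w_i)=i$.

Put
\[
K=(m-2)|\Lambda|^2(2^\ell-\ell-1),\qquad d=\lfloor(n/K)^{1/\ell}\rfloor,\qquad
\Omega=\{1,\dots,d\}^\ell .
\]
Each vertex of our scaffold will be located at a point of $\Omega$. For every $(\alpha,\beta)\in\Lambda^2$ and every $J\subseteq\{1,\dots,\ell\}$ with $|J|\ge2$, take a gadget $Z(\alpha,\beta,J)$ of type $(\alpha,\beta)$. Its vertex set is a copy of $V(Q)\times\Omega$, and the vertex $(w,a)$ has position $w$ and is located at $a$. The gadgets contain $Kd^\ell\le n$ vertices in total. Since $n\le2^\ell Kd^\ell$, we can add free vertices to reach order $n$ while locating at most $2^\ell K$ vertices at each point.

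To define the edges of $Z(\alpha,\beta,J)$, say that two points \emph{form an $i$th step} if the set of coordinates in which they differ is exactly $J\cap\{i\}$. The edges are as follows.
\begin{itemize}
\item Let $ww'\in E(Q)$. If $h(w)=h(w')$, join $(w,a)$ to $(w',a)$ for every $a$. If $h(w)=i-1$ and $h(w')=i$, join $(w,a)$ to $(w',a')$ whenever $a,a'$ form an $i$th step. These are the inner edges.
\item For $w\in X$, join $(w,a)$ by a left edge to every vertex with label $\alpha$ whose location forms a first step with $a$.
\item For $w\in Y$, join $(w,a)$ by a right edge to every vertex with label $\beta$ whose location forms an $\ell$th step with $a$.
\end{itemize}
Call the resulting scaffold $G_0$.

The locations of two adjacent vertices differ in at most one coordinate. A link through $Z(\alpha,\beta,J)$ makes an $i$th step once for each $i=1,\dots,\ell$. The locations of its ends therefore differ exactly in the coordinates of $J$. As $|J|\ge2$, the link is not closed. By Proposition~\ref{prop:scaffold}, $G_0$ is $F$-free.

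Now let $u$ and $u'$ be any vertices whose locations $a$ and $a'$ differ in a set $J$ of at least two coordinates. Let $\alpha$ and $\beta$ be their labels. For $0\le i\le\ell$, let $a^{(i)}$ agree with $a'$ in the first $i$ coordinates and with $a$ in the others. Then $a^{(0)}=a$ and $a^{(\ell)}=a'$, and $a^{(i-1)},a^{(i)}$ form an $i$th step for $Z(\alpha,\beta,J)$. By \eqref{eq:new}, this gadget contains neither $u$ nor $u'$. Its vertices
\[
\bigl(w,a^{(h(w))}\bigr),\qquad w\in V(Q),
\]
form a copy of $F-e$ with $u$ and $u'$ in the roles of $x$ and $y$. So the pair $u,u'$ is blocked.

It follows that every edge of a completion of $G_0$ joins vertices whose locations differ in at most one coordinate. The maximum degree of the completion is thus at most $2^\ell K\ell d=O(n^{1/\ell})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemma~\ref{lem:random}, almost every graph $F$ is robust and has $t(F)\ge1$. Apply Theorem~\ref{thm:main}(i).
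\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $m=|V(F)|$, and let $\mathcal F$ be the family of graphs obtained from $F$ by deleting $b$ vertices. A graph $K_b\vee G'$ contains $F$ if and only if $G'$ contains a member of $\mathcal F$. Every member is connected and has at least two vertices, and some member is bipartite. Let $\sigma\ge1$ be the least size of a side in a bipartition of a member of $\mathcal F$.

Split $n-b$ vertices as equally as possible into $q=\lceil n^{1/3}\rceil$ parts. In each part, call $\sigma-1$ vertices \emph{hubs} and the others \emph{leaves}, and join every hub to every leaf of its part. The resulting graph $G_0'$ contains no member of $\mathcal F$, by connectedness and the choice of $\sigma$. So $K_b\vee G_0'$ is $F$-free. Let $K_b\vee G'$ be a completion of it.

Suppose that a vertex of $G'$ has $m$ neighbors among the leaves of some part and is not a hub of that part. Together with the hubs of the part, it yields a copy of $K_{\sigma,m}$ in $G'$. This copy contains a member of $\mathcal F$, which is impossible. Hence every vertex has fewer than $m$ new neighbors among the leaves of each part. There are fewer than $\sigma q$ hubs, so the new edges form a graph of maximum degree at most $(m+\sigma)q$. Therefore
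\[
\rho(K_b\vee G')\le\sqrt{bn}+b+\sqrt{\sigma\lceil n/q\rceil}+(m+\sigma)q=\sqrt{bn}+O(n^{1/3}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Let $F=K_{s_1,\dots,s_r}$ and $b=s_1+\dots+s_{r-2}$. Deleting the first $r-2$ parts leaves a bipartite graph, and the connectivity of $F$ is $b+s_{r-1}\ge b+1$. An edge between parts $i$ and $j$ lies in $|V(F)|-s_i-s_j$ triangles, so $t(F)=b$. Theorem~\ref{thm:bip} and Lemma~\ref{lem:lower} give the first assertion. For the second, apply the same two results with $b=0$ and $\ell(F)=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We have $\ell(C_k)=k-1$, so the lower bound is Lemma~\ref{lem:lower}. Odd cycles are critical and are covered by Theorem~\ref{thm:main}(ii). Let $k=2h+2$ with $h\ge1$, and put $d=\lceil n^{2/(k-1)}\rceil$.

Build a graph $D$ from a root of depth $0$ as follows. For $i=0,\dots,h-1$ in turn, add $d$ cliques of order $k-1$ at each vertex $v$ of depth $i$. Each clique consists of $v$ and $k-2$ new vertices, which are children of $v$ and have depth $i+1$. Then $|V(D)|\ge d^h$. Adding the cliques one at a time gives a sequence of \emph{initial subgraphs} of $D$, whose orders increase in steps of $k-2$.

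Let $G_0$ be a graph on $n$ vertices consisting of $\lfloor n/|V(D)|\rfloor$ copies of $D$, at most one initial subgraph, and fewer than $k$ isolated vertices. Its blocks have fewer than $k$ vertices, so it is $C_k$-free. The edges from parents to children split, by the parity of the depth, into two star forests with at most $kd$ leaves in each star. The other edges form a graph of maximum degree less than $k$. Hence
\[
\rho(G_0)\le2\sqrt{kd}+k .
\]

Take two distinct vertices in one component of $G_0$, at distance $j$. Then $j\le2h=k-2$. A shortest path between them uses $j$ different cliques, and each of its edges can be replaced by a path of any length from $1$ to $k-2$ within its clique. So the two vertices are joined by paths of all lengths from $j$ to $j(k-2)$. These lengths always include $k-2$, and they include $k-1$ when $j\ge2$.

Consequently, a completion $G$ of $G_0$ adds no edge inside a component of $G_0$, and each vertex outside a component has at most one neighbor in it. The new edges thus form a graph whose maximum degree is at most the number of components of $G_0$. We conclude that
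\[
\rho(G)\le2\sqrt{kd}+k+\frac{n}{d^h}+k+1=O(n^{1/(k-1)}).\qedhere
\]
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the hypothesis on $F$ only through the admissibility of one edge, chosen to minimize $t(e)$ in part (i) and to maximize $\ell(e)$ in part (ii). We have not settled Problem~\ref{prob} for every graph, and we know no bridgeless graph for which the answer is negative. We have also not determined the leading constant when $\ell(F)\ge3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALOZ}
J.~Ai, P.~Liu, S.~O, and J.~Zhang,
The minimum spectral radius of $tP_3$- or $K_5$-saturated graphs via the number of $2$-walks,
\emph{Electron. J. Combin.} \textbf{32} (2025), Paper~P1.30.

\bibitem{AEHK}
N.~Alon, P.~Erd\H{o}s, R.~Holzman, and M.~Krivelevich,
On $K_k$-saturated graphs with restrictions on the degrees,
\emph{J. Graph Theory} \textbf{23} (1996), 1--20.

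\bibitem{AHLNVW}
Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta, and H.~Wu,
Large supports are required for well-supported Nash equilibria,
in \emph{Proceedings of APPROX/RANDOM 2015}, LIPIcs \textbf{40} (2015).

\bibitem{CZ}
Z.~Chen and X.-D.~Zhang,
The saturated spectral radius for complete graphs,
arXiv:2609.12612 (2026).

\bibitem{EHM}
P.~Erd\H{o}s, A.~Hajnal, and J.~W.~Moon,
A problem in graph theory,
\emph{Amer. Math. Monthly} \textbf{71} (1964), 1107--1110.

\bibitem{FS}
Z.~F\"uredi and \'A.~Seress,
Maximal triangle-free graphs with restrictions on the degrees,
\emph{J. Graph Theory} \textbf{18} (1994), 11--24.

\bibitem{GPTV}
D.~Gerbner, B.~Patk\'os, Zs.~Tuza, and M.~Vizer,
Saturation problems with regularity constraints,
arXiv:2012.11165 (2020).

\bibitem{KT}
L.~K\'aszonyi and Zs.~Tuza,
Saturated graphs with minimal number of edges,
\emph{J. Graph Theory} \textbf{10} (1986), 203--210.

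\bibitem{KKKO}
J.~Kim, S.-J.~Kim, A.~V.~Kostochka, and S.~O,
The minimum spectral radius of $K_{r+1}$-saturated graphs,
\emph{Discrete Math.} \textbf{343} (2020), Article~112068.

\bibitem{KKOSW}
J.~Kim, A.~V.~Kostochka, S.~O, Y.~Shi, and Z.~Wang,
A sharp lower bound for the spectral radius in $K_4$-saturated graphs,
\emph{Discrete Math.} \textbf{346} (2023), Article~113231.

\bibitem{KR}
V.~Koubek and V.~R\"odl,
On the minimum order of graphs with given semigroup,
\emph{J. Combin. Theory Ser. B} \textbf{36} (1984), 135--155.

\bibitem{WH}
D.~Wang and Y.~Hou,
The minimum spectral radius for $K_{r+1}$-saturated graphs with $r=4,5$,
\emph{Discrete Math.} \textbf{347} (2024), Article~114110.

\bibitem{ZZ}
J.~Zhang and L.~Zhang,
The minimum spectral radius of $tP_4$-saturated graphs,
arXiv:2602.09549 (2026).

\end{thebibliography}
\end{document}
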